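\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cd}{cd}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\M{\mathcal{M}}
\def\bd{\partial\widetilde M}

\title[Nonpositively curved manifolds with prescribed ends]{Noncompact nonpositively curved manifolds with prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We build complete, finite volume $n$-manifolds of bounded nonpositive curvature whose ends, lifted to the universal cover, are made of copies of any given finite connected complex of dimension less than $\lfloor n/2\rfloor$. In particular, every nonempty set of degrees below $\lfloor n/2\rfloor$ is the set in which such a lift has homology. This answers a question of Avramidi and Nguy$\tilde{\hat{\mathrm e}}$n-Phan.
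\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to show that, below the middle dimension, the ends of a finite volume manifold of nonpositive curvature can be almost anything. Let $\M_n$ be the class of connected, noncompact, complete, finite volume Riemannian $n$-manifolds that have sectional curvature in $[-1,0]$, have no arbitrarily short closed geodesics, and are tame.\footnote{That is, $M$ is the interior of a compact manifold with boundary.} For $M\in\M_n$ we write $\partial M$ for the boundary of the compactification and $\bd$ for the boundary of its universal cover. When $M$ is an arithmetic locally symmetric space, $\bd$ has the homotopy type of the rational Tits building, which is a wedge of spheres of one dimension.

Avramidi and Nguy$\tilde{\hat{\mathrm e}}$n-Phan proved that one feature of the arithmetic case holds for every $M\in\M_n$: any map from a finite polyhedron to $\bd$ factors, up to homotopy, through a polyhedron of dimension less than $\lfloor n/2\rfloor$ \cite[Theorem 2 and Corollary 3]{half}. In \cite{examples} they showed that the homology of $\bd$ need not be concentrated in one degree, and that it can occupy any interval of degrees $0\le i\le k\le j<\lfloor n/2\rfloor$. Their examples are made of spheres, and are products when $i>0$. They asked whether the set of degrees can have gaps, the first case being $\{0,2\}$ in dimension six \cite[Subsection 5.2]{examples}. We know of no later progress on this question.

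We prove a converse to the half dimension bound at the level of homotopy types. The symbols $\bigvee_\infty$, $\coprod_\infty$ and $G^\infty$ stand for countably infinite wedges, disjoint unions and direct sums.

\begin{theorem}\label{main}
Let $L$ be a finite connected complex of dimension less than $\lfloor n/2\rfloor$.
\begin{enumerate}
\item[(a)] There is $M\in\M_n$ with $\bd\simeq\coprod_\infty\bigvee_\infty L$.
\item[(b)] If $1\le j<\lfloor n/2\rfloor$ and $L$ is $(j-1)$-connected, then there is $M\in\M_n$ with $\bd\simeq\bigvee_\infty(L\vee S^j)$.
\end{enumerate}
In both cases $\pi_1M$ has finite index in a right-angled Coxeter group, and no finite index subgroup of $\pi_1M$ is a nontrivial direct product.
\end{theorem}

Part (b) with $j=1$ applies to every $L$. Taking $L$ to be a wedge of spheres settles the question about gaps in all dimensions.

\begin{corollary}\label{degrees}
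A set of integers has the form $\{k:\overline H_k(\bd)\ne0\}$ for some $M\in\M_n$ if and only if it is a nonempty subset of $\{0,1,\dots,\lfloor n/2\rfloor-1\}$.
\end{corollary}

One can also prescribe the groups themselves, including their torsion.

\begin{theorem}\label{groups}
Let $m=\lfloor n/2\rfloor\geq1$ and let $G_0,\dots,G_{m-1}$ be finitely generated abelian groups. If some $M\in\M_n$ satisfies
\begin{equation}\label{realize}
\overline H_k(\bd)\cong G_k^\infty\qquad\text{for }0\le k<m,
\end{equation}
then $G_0$ and $G_{m-1}$ are free and some $G_k$ is infinite. Conversely, suppose these conditions hold, and let $G_j$ be the first infinite group. If $G_k=0$ for all $k<j-1$, then some $M\in\M_n$ satisfies \eqref{realize}.
\end{theorem}

The last hypothesis is automatic when $n\le7$, so in those dimensions the necessary conditions are sufficient. We do not know whether it can be removed for $n\ge8$; see Subsection \ref{left}.

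\begin{remark}
Put $\Gamma=\pi_1M$ and let $R$ be $\Z$ or a field. Poincar\'e--Lefschetz duality gives
\begin{equation}\label{duality}
\overline H_k(\bd;R)\cong H^{n-1-k}(\Gamma;R\Gamma).
\end{equation}
The right side is nonzero when $n-1-k=\cd_R\Gamma$ (see \cite[VIII.6.7]{brown}). So $\bd$ is never rationally acyclic, and the sphere in Theorem \ref{main}(b) cannot be left out in general.
\end{remark}

\noindent
\textbf{The construction} begins with a flat cube. We repeatedly cut off faces of codimension two, and each time we repair the metric in the two normal directions. This gives a nonpositively curved right-angled polyhedron. Reflecting it produces a closed manifold, from which we remove a family of mutually orthogonal submanifolds of codimension two. The intersection pattern of this family contains $L$. A $d$-simplex of $L$ uses $2(d+1)$ normal directions, which is how the bound $\lfloor n/2\rfloor$ enters. The cuts are chosen so that no unwanted homology appears in the universal cover.

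The two metric operations are variants of the funnel and the two-sided funnel of \cite{examples}, where intersecting subtori are also removed from a flat $4$-torus. Related constructions are due to Abresch and Schroeder \cite{as}, Fornari and Schroeder \cite{fs}, and Cho, Lafont, Miller and Minemyer \cite{clmm}. The topology is computed by Davis's reflection group method \cite{davis}. The truncated cubes we use were studied by Volodin \cite{volodin}. Our doubling of the vertices of $L$ is close to the octahedralization of \cite{ados}. Edge subdivisions and relative barycentric subdivisions were used by Avramidi, Okun and Schreve \cite{aos} to control $L^2$-homology. Placing a Moore space in the nerve of a Coxeter group to create torsion is an idea of Bestvina and Mess \cite{bm} and Dranishnikov \cite{dran}.

\medskip
\noindent
\textbf{An example.} Let $n=6$. Take three right-angled polygons with many sides, and mark two distant corners of each. Their product has six marked faces of codimension two, which meet in the pattern of an octahedron. If we removed these faces and reflected, we would get a product of three cusped surfaces, with homology in degree two only. Instead we first cut off many other faces, as described in Subsection \ref{sphere}. Up to homotopy, $\bd$ is then assembled from $2$-spheres, one for each chamber, and each sphere meets the earlier ones in a set that is empty or contractible. So it either starts a new component or is wedged onto an old one. Hence $\overline H_0(\bd)\neq0$, $H_1(\bd)=0$ and $H_2(\bd)\ne0$.

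\section{Preliminaries}
Throughout, $n\geq2$ and $m=\lfloor n/2\rfloor$. We regard a simplex as a set of vertices, allow the empty simplex, and call the number $|\sigma|$ of vertices its \emph{size}. For a complex $B$, we write $B-\sigma$ for the full subcomplex on the vertices outside $\sigma$.

\subsection{Subdivisions}
An \emph{edge subdivision} is a stellar subdivision at an edge. It takes flag complexes to flag complexes. In a flag complex, the stars of the vertices of a nonempty simplex $\rho$ intersect in the star of $\rho$, which is a cone. The nerve theorem therefore gives the following.

\begin{lemma}\label{stars}
If $\rho$ is a nonempty simplex of a flag complex, then $\bigcup_{v\in\rho}\St(v)$ is contractible.
\end{lemma}

Let $A$ be a full subcomplex of a finite complex $T$. The \emph{barycentric subdivision of $T$ relative to $A$} has the vertices of $A$, together with a vertex $b_\tau$ for each simplex $\tau\notin A$. Its simplices are
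\begin{equation}\label{simplices}
\rho\cup\{b_{\tau_1},\dots,b_{\tau_k}\},\qquad \rho\in A,\quad\tau_i\notin A,\quad\rho\subset\tau_1\subsetneq\dots\subsetneq\tau_k,\quad k\ge0.
\end{equation}
For $A=\emptyset$ the next lemma is \cite[Proposition 3.1]{ln}; see also \cite{aos}.

\begin{lemma}\label{bary}
This subdivision is obtained from $T$ by a sequence of edge subdivisions.
\end{lemma}
\begin{proof}
List the vertices $v_1,v_2,\dots$ of $T$, with those outside $A$ first, and let $T_i$ be the full subcomplex on the first $i$ of them. Subdivide $T_i$ barycentrically relative to $A\cap T_i$, and extend this to a subdivision $T(i)$ of $T$ by taking joins with the later vertices. It suffices to pass from $T(i-1)$ to $T(i)$.

Put $v=v_i$, and put $b_v=v$ if $v\notin A$. Consider the simplices $\tau\in T_{i-1}$ with $\tau\notin A$ and $\tau\cup v\in T$. Subdivide the edges $\{b_\tau,v\}$ in order of decreasing $|\tau|$, calling the new vertices $b_{\tau\cup v}$. This cuts $\{b_{\tau_1},\dots,b_{\tau_k},v\}$ into the simplices
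\[
\{v,b_{\tau_1\cup v},\dots,b_{\tau_k\cup v}\}\quad\text{and}\quad
\{b_{\tau_1},\dots,b_{\tau_l},b_{\tau_l\cup v},\dots,b_{\tau_k\cup v}\},\quad 1\le l\le k.
\]
By fullness and the choice of ordering, every simplex of $T_i$ that properly contains $v$ and is not in $A$ is one of these $\tau\cup v$. So the result is $T(i)$.
\end{proof}

\subsection{The building blocks}
\begin{definition}
A \emph{block} is a compact, nonpositively curved Riemannian $n$-manifold with corners $P$, with facets $F_s$ for $s\in V$, such that
\begin{itemize}
\item each facet $F_s$ has a collar isometric to $F_s\times[0,\varepsilon)$, and
\item $P$ and all nonempty faces $F_\sigma=\bigcap_{s\in\sigma}F_s$ are contractible.
\end{itemize}
Its \emph{nerve} is the complex $\{\sigma\subset V:F_\sigma\ne\emptyset\}$.
\end{definition}

In the collar of one facet, any other facet that meets it is a product with $[0,\varepsilon)$. By induction, for small $\varepsilon$ each face $F_\sigma$ has a neighborhood isometric to $F_\sigma\times[0,\varepsilon)^\sigma$. In particular, faces are totally geodesic and nonpositively curved. The flat cube is a block. Its nerve is the \emph{octahedral sphere}, the join of $n$ copies of $S^0$.

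\begin{proposition}\label{blocks}
Every complex obtained from the octahedral sphere by edge subdivisions is the nerve of a block.
\end{proposition}
\begin{proof}
Let $e$ be an edge in the nerve of a block $P$, and take $2\delta<\varepsilon$. Glue five flat squares of side $\delta$ cyclically around a common vertex. The result is a right-angled pentagon with sides of length $2\delta$ and one cone point, where the metric is $dt^2+(5t/4)^2d\theta^2$. For small $t_0>0$, replace $5t/4$ by a convex smoothing $f$ of $\max(t+t_0,5t/4)$ on $t\ge-t_0$. This gives a smooth pentagon $\Pi$, with curvature $-f''/f\le0$ near the center, whose sides have flat product collars.

Remove the corner square of side $2\delta$ from $[0,\varepsilon)^2$, and glue two adjacent sides of $\Pi$ to the two cut edges. Call the resulting smooth surface $Q$. Two of the other sides of $\Pi$ prolong the coordinate axes, and the last one joins them. Now replace $F_e\times[0,\varepsilon)^2$ in $P$ by $F_e\times Q$.

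The new metric is nonpositively curved. Every facet has a product collar, because this holds in both $F_e$ and $Q$. The two facets indexed by $e$ no longer meet, and there is one new facet $F_e\times[0,2\delta]$. So the nerve has been subdivided at $e$. Each face is homeomorphic to an old face or to the product of an old face with an interval, and hence is contractible.
\end{proof}

\subsection{Reflections}
Let $Q$ be a complex with subcomplexes $Q_s$ for $s\in V$, called \emph{mirrors}, and put $Q^\sigma=\bigcup_{s\in\sigma}Q_s$. For a group $G$ generated by involutions $s\in V$, let $\U(G,Q)$ be the quotient of $G\times Q$ in which $(g,x)\sim(g',x)$ when $g^{-1}g'\in\langle s:x\in Q_s\rangle$. The copies $gQ$ are the \emph{chambers}.

Let $K$ be a flag complex with vertex set $V$, and let $W$ be its right-angled Coxeter group. For $w\in W$, the set $\sigma(w)=\{s:\ell(ws)<\ell(w)\}$ is a simplex of $K$, and it is nonempty unless $w=1$. List the elements of $W$ in order of nondecreasing length $\ell$. We use two facts from \cite[Chapter 8]{davis}.
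\begin{enumerate}
\item[(R1)] In $\U(W,Q)$, the chamber $wQ$ meets the union of the earlier chambers exactly in $wQ^{\sigma(w)}$.
\item[(R2)] $\overline H_k(\U(W,Q))\cong\overline H_k(Q)\oplus\bigoplus_{w\ne1}H_k(Q,Q^{\sigma(w)})$.
\end{enumerate}
The second follows from the first, since the chain maps $x\mapsto w\prod_{s\in\sigma(w)}(1-s)x$ split the filtration by chambers.

\subsection{The main proposition}
All the theorems come from the following statement, which is proved in Sections \ref{construction} and \ref{properties}. The complex $L$ controls the high degrees, and an auxiliary polyhedron $C$ controls the low ones.

\begin{proposition}\label{key}
Let $0\le j<m$. Let $L$ be a finite connected complex of dimension less than $m$, and let $C\subset\R^{n-1}$ be a compact polyhedron of dimension less than $n-1$, possibly empty. There is $M\in\M_n$ with the following properties.
\begin{enumerate}
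\item\label{cells} Up to homotopy, $\bd$ is obtained from $\coprod_\infty\bigvee_\infty L$ by attaching countably many cells of dimension at most $j$. If $j=0$, no cells are attached.
\item\label{low} There is a triangulation of $C$ and a sequence $\sigma_1,\sigma_2,\dots$ of its simplices, infinitely many of them empty, such that
\[
\overline H_k(\bd)\cong\bigoplus_i H^{n-2-k}(C-\sigma_i)\qquad\text{for }0\le k<j.
\]
\item\label{simply} If $j\ge2$ and $C=\emptyset$, then $\bd$ is simply connected.
\item\label{irreducible} $\pi_1M$ has finite index in a right-angled Coxeter group, and none of its finite index subgroups is a nontrivial direct product.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the theorems given Proposition \ref{key}}
Suppose that $j\ge1$, that $L$ is $(j-1)$-connected, and that $\bd$ is connected. Let $Y\simeq\bd$ be the complex in (\ref{cells}). Join the components of $\coprod_\infty\bigvee_\infty L$ and the new vertices by a maximal tree of new edges. This gives a subcomplex $X^+\simeq\bigvee_\infty L$, and the remaining cells of $Y$ have dimension at most $j$. Thus $H_k(Y,X^+)$ vanishes for $k>j$ and is free for $k=j$. Since $\overline H_{j-1}(X^+)=0$, the inclusion gives
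\begin{equation}\label{high}
H_k(Y)\cong H_k(X^+)\quad(k>j),\qquad H_j(Y)\cong H_j(X^+)\oplus F,
\end{equation}
where $F$ is a countable free abelian group.

\subsubsection{\textbf{Proof of Theorem \ref{main}}}
Take $C=\emptyset$. Part (a) is the case $j=0$. In part (b), properties (\ref{low}) and (\ref{simply}) show that $Y$ is $(j-1)$-connected. If $j=1$, then $Y$ is $X^+$ with edges attached, so it is homotopy equivalent to a wedge of $X^+$ with circles. If $j\ge2$, the Hurewicz theorem lets us represent a basis of $F$ by spheres. By \eqref{high}, the resulting map $X^+\vee\bigvee S^j\to Y$ is a homology equivalence of simply connected complexes, and so a homotopy equivalence.

In both cases $\bd$ is a wedge of $\bigvee_\infty L$ with at most countably many $j$-spheres. Applying this to $L\vee S^j$ in place of $L$ makes the number of spheres infinite. The last assertion of the theorem is (\ref{irreducible}).\qed

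\subsubsection{\textbf{Proof of Corollary \ref{degrees}}}
The set of degrees is nonempty by \eqref{duality}, and lies below $m$ by \cite{half}. Given such a set with least element $j$, let $L$ be a wedge of spheres with one sphere for each positive element.\footnote{If there is no positive element, $L$ is a point.} Use Theorem \ref{main}(a) if $j=0$ and Theorem \ref{main}(b) otherwise.\qed

\subsubsection{\textbf{Proof of Theorem \ref{groups}}}
The group $\overline H_0$ is always free. The factorization theorem of \cite{half} gives $H_m(\bd;\Z/p)=0$ for every prime $p$, so $H_{m-1}(\bd)$ has no torsion. Some $G_k$ is infinite because $\bd$ is not rationally acyclic.

For the converse, let $L$ be a wedge of spheres and Moore spaces with $H_k(L)=G_k$ for $\max(j,1)\le k<m$ and no other reduced homology. It is $\max(j-1,0)$-connected, and it has dimension less than $m$ because $G_{m-1}$ is free. If $j=0$, use Theorem \ref{main}(a). If $j\ge1$ and $G_{j-1}=0$, use Theorem \ref{main}(b), noting that $G_j^\infty\oplus\Z^\infty\cong G_j^\infty$.

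In the remaining case $G_{j-1}=\Z/q_1\oplus\dots\oplus\Z/q_l$ is nonzero, so $j\ge2$. Put $d=n-1-j\ge2$. The complex $S^1\cup_qe^2$ embeds piecewise linearly in $\R^4$. Indeed, the mapping cylinder of a $q$-fold cover of the circle lies in a solid torus in $\R^3$, and we cone off its free end from a point outside $\R^3$. Suspending, we embed $S^{d-1}\cup_qe^d$ in $\R^{d+2}\subset\R^{n-1}$. Let $C$ be a disjoint union of such complexes $C_1,\dots,C_l$, with $H^d(C_a)=\Z/q_a$.

A proper subcomplex of a triangulation of $C_a$ misses a small open ball in the $d$-cell. The complement of this ball deformation retracts to $S^{d-1}$. Since restriction is onto in top dimensional cohomology, the subcomplex has $H^d=0$. So $H^d(C-\sigma_i)$ is the sum of the groups $\Z/q_a$ over those $C_a$ that $\sigma_i$ misses. Now (\ref{low}) gives $H_{j-1}(\bd)\cong G_{j-1}^\infty$ and $\overline H_k(\bd)=0$ for $k<j-1$. In particular $\bd$ is connected, and \eqref{high} gives the degrees $k\ge j$.\qed

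\section{Construction of the manifold in Proposition \ref{key}}\label{construction}

\subsection{The sphere}\label{sphere}
Triangulate $L$, keeping its dimension and homotopy type, and pass to the barycentric subdivision. Then $L$ is flag, and its vertices can be colored by $1,\dots,m$ so that adjacent vertices have different colors. For each color $i$ choose a cycle graph $\Theta_i$ containing an edge $e_v$ for each vertex $v$ of that color, as well as two spare edges, with all these edges pairwise disjoint. Let
\[
T_0=\Theta_1*\dots*\Theta_m\quad(n\text{ even}),\qquad T_0=\Theta_1*\dots*\Theta_m*S^0\quad(n\text{ odd}).
\]
This $(n-1)$-sphere is obtained from the octahedral sphere by edge subdivisions. Let $D\subset T_0$ consist of the simplices $\bigcup_{v\in\lambda}e_v$, for $\lambda\in L$, and their faces. It is flag because $L$ is. The spare edges give two disjoint $(n-1)$-simplices of $T_0$ that miss $D$. Place $C$ in the interior of one of them, $\Delta$. We make three rounds of edge subdivisions, none of which changes $D$.

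First we make $C$ a subcomplex. Given a hyperplane in the affine span of $\Delta$, consider the edges inside $\Delta$ whose endpoints lie strictly on opposite sides of it. Subdivide them one by one at their crossing points. No new edge of this kind is created, so in the end the two closed halves of $\Delta$ are subcomplexes. Doing this for finitely many hyperplanes makes $C$ a subcomplex. Then subdivide the triangulated $\Delta$ barycentrically, using Lemma \ref{bary}, so that $C$ becomes flag.

Second, let $A=D\sqcup C$, and subdivide every edge that has both endpoints in $A$ but is not in $A$. Since $A$ is flag, it is a full subcomplex of the resulting sphere $T$. Note that $T$ has two disjoint $(n-1)$-simplices $\Delta_1,\Delta_2$ that miss $D$ and are not in $A$.

Third, let $S$ be the barycentric subdivision of $T$ relative to $A$, and let $V$ be its vertex set. By Lemma \ref{bary} and Proposition \ref{blocks}, $S$ is a flag sphere and is the nerve of a block $P$.

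For a simplex $\tau$ of $T$, the vertices of $\tau$ that lie in $A$ form a simplex $\tau\cap A$. Therefore
\[
\lambda(\tau)=\{v:e_v\subset\tau\}
\]
is a simplex of $L$, possibly empty, and it increases with $\tau$.

\subsection{The marked edges}
We mark a set $E$ of edges of $S$. If $j=0$, it consists of the edges $e_v$. If $j\ge1$, put $r=n-2j-1\ge1$ and divide the sizes $r,\dots,n$ into the pairs $\{r+2i,r+2i+1\}$, for $0\le i\le j$. Say that an edge $\{b_\tau,b_{\tau'}\}$ has \emph{type $i$} if $|\tau|=r+2i$ and $|\tau'|=r+2i+1$. Then $E$ consists of
\begin{itemize}
\item the edges $e_v$,
\item all edges of types $1,\dots,j$, and
\item the edges $\{b_\tau,b_{\tau'}\}$ of type $0$ with $\lambda(\tau)=\emptyset$, where $|\tau|=r$.
\end{itemize}
By \eqref{simplices}, distinct marked edges that lie in a common simplex are disjoint.

\subsection{Drilling in codimension two}
Let $M_0=\U((\Z/2)^V,P)$, with the facets as mirrors. The product collars make $M_0$ a closed, smooth, nonpositively curved manifold. For $e\in E$, the preimage $\Sigma_e\subset M_0$ of $F_e$ has a neighborhood isometric to $\Sigma_e\times\mathbb D^2_\varepsilon$. For small $\varepsilon$, the neighborhoods belonging to distinct $e_1,\dots,e_k\in E$ intersect only if these edges lie in a common simplex. The edges are then disjoint, so the intersection is the Riemannian product
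\begin{equation}\label{local}
(\Sigma_{e_1}\cap\dots\cap\Sigma_{e_k})\times(\mathbb D^2_\varepsilon)^k.
\end{equation}
Define
\[
M=M_0\setminus\bigcup_{e\in E}\Sigma_e.
\]

\noindent
\textbf{The metric.} Choose a smooth, positive, convex function $f$ on $(-\infty,\varepsilon)$ that equals $t$ for $t\ge\varepsilon/2$ and is a constant multiple of $\exp(t)$ for $t\le0$. The metric $dt^2+f(t)^2d\theta^2$ has bounded nonpositive curvature and ends in a hyperbolic cusp. Transfer it to the punctured disk by a radial diffeomorphism that is the identity for $t\ge\varepsilon/2$. Substitute this \emph{funnel} for the flat metric on the punctured disk factor of each $\Sigma_e\times\mathbb D^2_\varepsilon$.

By \eqref{local} these substitutions are compatible. They give a smooth metric on $M$ that is locally a product of funnels with an open subset of $M_0$ or of some $\Sigma_{e_1}\cap\dots\cap\Sigma_{e_k}$. So the curvature is nonpositive and bounded. Each point of $M_0$ has a neighborhood whose intersection with $M$ is the product of a compact set and some closed hyperbolic cusps. Since $M_0$ is compact, $M$ is complete and has finite volume.

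Let $t_e$ be the coordinate $t$ in the funnel belonging to $e$. A closed geodesic of length less than $1$ that meets $\{t_e<-2\}$ stays in $\{t_e<-1\}$. Its projection to the cusp is a closed geodesic, and hence a point. Moving that point to $t_e=-2$ preserves the length of the geodesic and the other coordinates $t_{e'}$. So every closed geodesic of length less than $1$ can be moved into a fixed compact set without changing its length. This bounds the lengths from below. Finally, rescale so that the curvature is at least $-1$.

\medskip
\noindent
\textbf{The compactification.} Using polar coordinates, replace the quarter disk normal to each $F_e$, for $e\in E$, by $[0,\varepsilon)\times[0,\pi/2]$. This turns $P$ into a compact manifold with corners $\widehat P$, with facets $\widehat F_s$ for $s\in V$ and $\widehat F_e$ for $e\in E$. Its nerve $\widehat S$ is obtained from $S$ by subdividing all marked edges, so it is a flag sphere. Explicitly, for $\sigma\subset V$ and $c\subset E$,
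\[
\sigma\cup c\in\widehat S\iff\sigma\text{ contains no marked edge and }\sigma\cup\bigcup_{e\in c}e\in S.
\]
The interior of each face of $\widehat P$ is the product of an open cube with the interior of a face of $P$, so all faces are contractible. With the facets $\widehat F_s$, $s\in V$, as mirrors, $\U((\Z/2)^V,\widehat P)$ is a compact manifold with boundary whose interior is $M$. Thus $M\in\M_n$.

\subsection{A simplicial model for $\bd$}
Let $K$ and $N$ be the full subcomplexes of $\widehat S$ on $V$ and on $E$, respectively. So $K$ consists of the simplices of $S$ that contain no marked edge. Let $W$ be the right-angled Coxeter group of $K$, and give $N$ the mirrors
\[
N_s=\{c\in N:c\cup s\in\widehat S\}.
\]

\begin{lemma}\label{model}
The group $\pi_1M$ is the kernel of $W\to(\Z/2)^V$, and $\bd\simeq\U(W,N)$.
\end{lemma}
\begin{proof}
For nonempty $\sigma\in K$, the union $\bigcup_{s\in\sigma}\widehat F_s$ is contractible. So $\U(W,\widehat P)$ is contractible by (R1). Its point stabilizers are conjugates of groups $\langle\sigma\rangle$ with $\sigma\in K$, and these inject into $(\Z/2)^V$. Hence the kernel acts freely, with quotient the compactification of $M$. It follows that $\bd=\U(W,Z)$, where $Z=\bigcup_{e\in E}\widehat F_e$ and $Z_s=Z\cap\widehat F_s$.

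Cover $Z$ by thin open collars of the facets $\widehat F_e$. A subordinate partition of unity gives a map $\phi\colon Z\to N$ with $\phi(Z_s)\subset N_s$. For $\sigma\in K$, the induced cover of $Z\cap\widehat F_\sigma$ has contractible intersections, because these retract to faces of $\widehat P$. Its nerve is $\bigcap_{s\in\sigma}N_s$, because $\widehat S$ is flag. By the nerve theorem, $\phi$ is a homotopy equivalence on $Z$ and on all these intersections. By the gluing lemma it is also one from $Z^\sigma$ to $N^\sigma$. Applying the gluing lemma chamber by chamber, using (R1), shows that $\U(W,Z)\to\U(W,N)$ is a homotopy equivalence.
\end{proof}

\section{Properties of the manifold $M$}\label{properties}
We now verify (\ref{cells})--(\ref{irreducible}). The full subcomplex of $N$ on the vertices $e_v$ is a copy of $L$. Give it the mirrors $L_s=L\cap N_s$. From \eqref{simplices} we read off
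\begin{equation}\label{mirrors}
L_s=\begin{cases}
\St_L(v)&\text{if }s\in e_v,\\
\emptyset&\text{if }s\in C,\\
\text{the simplex }\lambda(\tau)&\text{if }s=b_\tau.
\end{cases}
\end{equation}
Let $W_0\subset W$ be the infinite dihedral group generated by $b_{\Delta_1}$ and $b_{\Delta_2}$. For $w\in W_0$ we have $\sigma(w)\subset\{b_{\Delta_1},b_{\Delta_2}\}$. So $L^{\sigma(w)}$ is empty and $\sigma(w)$ misses $C$.

\subsection{The copies of $L$}
\begin{lemma}\label{copies}
For every $\sigma\in K$, the complex $L^\sigma$ is empty or contractible. Moreover, $\U(W,L)\simeq\coprod_\infty\bigvee_\infty L$.
\end{lemma}
\begin{proof}
Write $\sigma=\rho\cup\{b_{\tau_1},\dots,b_{\tau_k}\}$ as in \eqref{simplices}. If $\rho$ has no vertex in $D$, then $L^\sigma$ is either empty or the simplex $\lambda(\tau_k)$. Otherwise $\bar\rho=\{v:e_v\cap\rho\ne\emptyset\}$ is a nonempty simplex of $L$. Each $\tau_i\cap A$ is then a simplex of $D$ containing $\rho$, so $\bar\rho\cup\lambda(\tau_i)\in L$. Hence $L^\sigma=\bigcup_{v\in\bar\rho}\St_L(v)$, which is contractible by Lemma \ref{stars}.

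By (R1), each chamber $wL$ either starts a new component or, up to homotopy, is wedged onto one existing component. The first case occurs for every $w\in W_0$, so there are infinitely many components. The two endpoints of an edge $e_v$ generate an infinite dihedral group, and $wL$ meets $wsL$ for $s\in e_v$. So each component contains $wL$ for infinitely many $w$.
\end{proof}

\subsection{The remaining cells}
If $j=0$, then $N=L$. So (\ref{cells}) is proved, and (\ref{low}) and (\ref{simply}) are vacuous. From here until Subsection \ref{products} we assume $j\ge1$.

\begin{lemma}\label{upper}
For every $\sigma\in K$, the complex $N$ is obtained from $L\cup N^\sigma$, up to homotopy equivalence relative to this subcomplex, by attaching finitely many cells of dimension at most $j$.
\end{lemma}
\begin{proof}
A simplex of $N$ outside $L$ has the form $\lambda\cup c$, where $\lambda\in L$ and $c$ is a nonempty set of marked edges of distinct types. The endpoints of the edges in $c$ are the barycenters of a chain in $T$. Let $\tau$ be its smallest member, and put $\lambda_c=\lambda(\tau)$. Then $\lambda\cup c\in N$ exactly when $\lambda\subset\lambda_c$. If $c$ contains an edge of type $0$, then $\tau$ belongs to that edge and $\lambda_c=\emptyset$. Therefore
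\begin{equation}\label{sizec}
|c|\le j+1,\qquad\text{and}\qquad|c|\le j\ \text{ if }\lambda_c\ne\emptyset.
\end{equation}
Add the simplices $c*\lambda_c$ to $L\cup N^\sigma$ one at a time, in order of increasing $|c|$. It suffices to show that each is attached along a subcomplex that is contractible or homotopy equivalent to a sphere of dimension less than $j$.\footnote{The empty set counts as the sphere of dimension $-1$.}

Suppose $c\notin N^\sigma$. Then the subcomplex is $\partial c*\lambda_c$. This is a cone if $\lambda_c\ne\emptyset$, and otherwise it is a sphere of dimension $|c|-2<j$.

Suppose $c\in N^\sigma$. For each $s\in\sigma$ with $c\in N_s$, flagness shows that a face $\lambda\cup c$ lies in $N_s$ exactly when $\lambda\in L_s$. If $s$ is a vertex of $A$, then $s\in\tau\cap A$, and this holds for all $\lambda\subset\lambda_c$. If $s=b_{\tau'}$, it holds for $\lambda\subset\lambda_c\cap\lambda(\tau')$. The simplices $\tau'$ with $b_{\tau'}\in\sigma$ form a chain, so these faces of $\lambda_c$ are nested. Let $\mu$ be the largest. The attaching subcomplex is
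\[
(\partial c*\lambda_c)\cup(c*\mu).
\]
If $\mu\ne\emptyset$, it is a cone on any vertex of $\mu$. If $\lambda_c=\emptyset$, it is the whole simplex $c$. If $\mu=\emptyset\ne\lambda_c$, it is a union of two cones that meet in $\partial c$. It is then a homotopy sphere of dimension $|c|-1$, which is less than $j$ by \eqref{sizec}.
\end{proof}

Start with $\U(W,L)$ and add the chambers $wN$ in order. By (R1), $wN$ is attached along $w(L\cup N^{\sigma(w)})$. So Lemmas \ref{model}, \ref{copies} and \ref{upper} prove (\ref{cells}).

\subsection{Computing $H_{<j}(\bd)$}
By Alexander duality, low degrees for $N$ correspond to high degrees for $K$. So we show that $K$ is essentially of low dimension away from $C$.

We use two standard facts about acyclic matchings on face posets \cite[Theorems 11.10 and 11.13]{kozlov}. Acyclic matchings on the fibers of an order preserving map combine to an acyclic matching. And if the unmatched simplices of an acyclic matching form a subcomplex, then the complex collapses onto it.

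\begin{lemma}\label{lower}
Every full subcomplex $B$ of $K$ collapses onto the union of $B\cap C$ and a subcomplex of dimension at most $n-j-2$.
\end{lemma}
\begin{proof}
Put $q=n-j-1=r+j$, and note that $m\le q$. We construct an acyclic matching in which the simplices of $A$ are unmatched and every unmatched simplex outside $C$ has size at most $q$.

Write a simplex of $B$ as $\rho\cup\omega$, where $\rho\in A$ and $\omega$ is a chain of barycenters, and identify $\omega$ with the corresponding chain in $T$. Let $\omega^+$ consist of the members of size at least $r$. Call $\omega^+$ \emph{special} if it has a member $\tau$ with $|\tau|=r$ and $\lambda(\tau)\ne\emptyset$. Group the simplices of $B$ by $\omega^+$, and divide the nonspecial groups further according to $\omega$. Both maps preserve order, so we may treat each group separately.

\smallskip
\noindent\emph{Case 1: $\omega=\emptyset$.} Leave these simplices unmatched. Those outside $C$ lie in $D$ and contain no $e_v$, so they have size at most $m\le q$.

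\smallskip
\noindent\emph{Case 2: $\omega^+$ is special.} The group consists of the simplices $\beta\cup\omega^+$, where $\beta$ runs over a subcomplex of the subdivided sphere $\partial\tau$. Since $\tau\notin A$ contains some $e_v$, we have $r\ge3$ and $e_v\subset\partial\tau$. The subcomplex omits $e_v$, so it is a proper subcomplex of an $(r-2)$-sphere. Thus all its $(r-2)$-simplices can be removed by collapses, each time across a face shared with a simplex that is already missing. These collapses give a matching in which every unmatched $\beta$ has size at most $r-2$. The chain $\omega^+$ contains no edge of type $1,\dots,j$, so $|\omega^+|\le j+2$. The total is at most $r+j=q$.

\smallskip
\noindent\emph{Case 3: $\omega\ne\emptyset$ and $\omega^+$ is not special.} Let $\tau$ be the smallest member of $\omega$, and let $U$ be the set of vertices of $\tau\cap A$ that belong to $B$. The group consists of the simplices $\rho\cup\omega$ for which $\rho\subset U$ contains no $e_v$. If some $x\in U$ lies in no edge $e_v\subset U$, then adding or removing $x$ is an acyclic matching of the whole group.

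Otherwise $U$ is a union of $a\ge0$ edges $e_v$, and we leave the group unmatched. Here $|\rho|\le a$. If $a=0$, then $\omega$ omits a size from each of the $j+1$ pairs. For the pair $\{r,r+1\}$ this uses that $\omega^+$ is not special. So $|\rho\cup\omega|\le n-j-1$.

If $a\ge1$, note that $\tau$ has a vertex outside $A$. So the sizes occurring in $\omega$ lie in $\{2a+1,\dots,n\}$. This interval contains $\min(j,m-a)$ of the pairs of types $1,\dots,j$, and $\omega$ omits a size from each of them. Hence
\[
|\rho\cup\omega|\le a+(n-2a)-\min(j,m-a)=n-\min(j+a,m)\le q.
\]

Finally, discard every matched pair whose larger simplex has size at most $q$. The unmatched simplices are now those of $B\cap C$, all simplices of size less than $q$, and some of size $q$. They form a subcomplex, and $B$ collapses onto it.
\end{proof}

Let $\sigma\in K$. The full subcomplex $N(\sigma)$ of $\widehat S$ on $E\cup\sigma$ is a deformation retract of the complement of $K-\sigma$. For $\sigma=\emptyset$ it is $N$. For $\sigma\ne\emptyset$ it is the union of $N$ with the stars, taken in $N(\sigma)$, of the vertices of $\sigma$. The union of these stars is contractible by Lemma \ref{stars}, and it meets $N$ in $N^\sigma$. So $\overline H_k(N(\sigma))\cong H_k(N,N^\sigma)$. Now (R2) and Alexander duality in $\widehat S$ give
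\[
\overline H_k(\bd)\cong\bigoplus_{w\in W}\overline H^{\,n-2-k}(K-\sigma(w)).
\]
If $k<j$, then $n-2-k\ge n-j-1\ge1$. By Lemma \ref{lower}, the summand indexed by $w$ is then $H^{n-2-k}(C-\sigma(w))$. The set $\sigma(w)\cap C$ is a simplex of $C$, and it is empty for $w\in W_0$. This proves (\ref{low}).

\subsection{Computing $\pi_1(\bd)$}
Let $j\ge2$ and $C=\emptyset$. By Lemma \ref{lower}, $K$ collapses onto a subcomplex $K_0$ of dimension at most $n-4$. A regular neighborhood of $K$ in $\widehat S$ is also a regular neighborhood of $K_0$ \cite[Chapter 3]{rs}. Therefore
\[
N\simeq\widehat S\setminus K\simeq\widehat S\setminus K_0.
\]
Since $K_0$ has codimension at least three, $N$ is simply connected by general position. By (\ref{low}) and (R2), the groups $H_0(N,N^{\sigma(w)})$ and $H_1(N,N^{\sigma(w)})$ vanish for $w\ne1$. So $N^{\sigma(w)}$ is nonempty and connected. By (R1) and van Kampen's theorem, $\U(W,N)$ is simply connected. This proves (\ref{simply}).

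\subsection{Irreducibility}\label{products}
The vertices $b_{\Delta_1}$ and $b_{\Delta_2}$ are not adjacent in $K$. They have no common neighbor, because $\Delta_1$ and $\Delta_2$ are disjoint maximal simplices of $T$. So the Coxeter diagram of $W$ is connected. An irreducible right-angled Coxeter group with at least three generators is infinite and not affine. By a theorem of Qi \cite{qi}, no finite index subgroup of an irreducible, infinite, nonaffine Coxeter group is a product of two nontrivial groups. Together with Lemma \ref{model}, this proves (\ref{irreducible}) and completes the proof of Proposition \ref{key}.\qed

\section{Miscellaneous}

\subsection{Fundamental groups of ends}
For $n\le5$ and $M\in\M_n$, each component of $\partial M$ is aspherical, and its fundamental group maps to $\pi_1M$ with locally free kernel \cite[Corollary 5 and Theorem 6]{half}. From dimension six on, nothing of this kind is true.

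\begin{corollary}
For every $n\ge6$ and every finitely presented group $G$, there is a one-ended $M\in\M_n$ such that $\pi_1\partial M\to\pi_1M$ is onto and its kernel is the free product of infinitely many copies of $G*\Z$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main}(b) with $j=1$ to a presentation complex of $G$. Since $\bd$ is connected, so is $\partial M$, and the map is onto with kernel $\pi_1(\bd)$.
\end{proof}

In particular, the fundamental group of an end can have torsion, or an unsolvable word problem.

\subsection{Longer runs of torsion?}\label{left}
Suppose that $M$ satisfies \eqref{realize}. Let $G_i$ be the first nonzero group and $G_j$ the first infinite one. By \eqref{duality},
\[
\cd_\Z\pi_1M=n-1-i,\qquad\cd_\Q\pi_1M=n-1-j.
\]
So Theorem \ref{groups} is a complete answer when these two dimensions differ by at most one. For instance, the sequence $(0,\Z/p,\Z)$ gives a $6$-manifold with $\cd_\Q=3$ and $\cd_\Z=4$. Its fundamental group is a duality group over $\Q$ but not over $\Z$. Products of copies of this manifold show that the difference can be arbitrarily large.

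We have not decided whether every sequence satisfying the necessary conditions of Theorem \ref{groups} occurs. A positive answer would have consequences outside Riemannian geometry. The sequence $(0,\Z/2,0,0,\Z)$ in dimension $10$ would give a group with a finite classifying space and $\cd_\Q/\cd_\Z=5/8$. We know of no such group for which this ratio is smaller than the value $2/3$ attained in \cite{bm}.

\begin{thebibliography}{99}
\bibitem{as} U. Abresch and V. Schroeder, \emph{Graph manifolds, ends of negatively curved spaces and the hyperbolic 120-cell space}, J. Differential Geom. \textbf{35} (1992), 299--336.

\bibitem{ados} G. Avramidi, M. W. Davis, B. Okun and K. Schreve, \emph{The action dimension of right-angled Artin groups}, Bull. London Math. Soc. \textbf{48} (2016), 115--126.

\bibitem{half} G. Avramidi and T. T. Nguy$\tilde{\hat{\mathrm e}}$n-Phan, \emph{Half dimensional collapse of ends of manifolds of nonpositive curvature}, Geom. Funct. Anal. \textbf{29} (2019). Numbering follows arXiv:1608.02185.

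\bibitem{examples} G. Avramidi and T. T. Nguy$\tilde{\hat{\mathrm e}}$n-Phan, \emph{Examples of noncompact nonpositively curved manifolds}, Bull. London Math. Soc. (2021), doi:10.1112/blms.12484. Numbering follows arXiv:1711.03629.

\bibitem{aos} G. Avramidi, B. Okun and K. Schreve, \emph{Edge subdivisions and the $L^2$-homology of right-angled Coxeter groups}, arXiv:2411.08009.

\bibitem{bm} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem{brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{clmm} H. Cho, J.-F. Lafont, N. Miller and B. Minemyer, \emph{Codimension two complements in hyperbolic products}, arXiv:2611.30926.

\bibitem{davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{dran} A. N. Dranishnikov, \emph{On the virtual cohomological dimensions of Coxeter groups}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1885--1891.

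\bibitem{fs} S. Fornari and V. Schroeder, \emph{Ramified coverings with nonpositive curvature}, Math. Z. \textbf{203} (1990), 123--128.

\bibitem{kozlov} D. Kozlov, \emph{Combinatorial algebraic topology}, Springer, 2008.

\bibitem{ln} F. H. Lutz and E. Nevo, \emph{Stellar theory for flag complexes}, Math. Scand. \textbf{118} (2016), 70--82; arXiv:1302.5197.

\bibitem{qi} D. Qi, \emph{On irreducible, infinite, nonaffine Coxeter groups}, Fund. Math. \textbf{193} (2007), 79--93.

\bibitem{rs} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{volodin} V. D. Volodin, \emph{Cubical realizations of flag nestohedra and proof of Gal's conjecture for them}, Russian Math. Surveys \textbf{65} (2010), 188--190.
\end{thebibliography}

\end{document}
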